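\documentclass{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Aa}{\mathsf{a}}
\newcommand{\Ab}{\mathsf{b}}
\newcommand{\Ac}{\mathsf{c}}
\newcommand{\abs}[1]{\langle #1\rangle}
\newcommand{\fresh}{\mathrel{\#}}
\newcommand{\eq}{\approx}
\newcommand{\id}{\mathrm{id}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\unit}{[\,]}
\newcommand{\PTIME}{\textup{P}}
\newcommand{\NP}{\textup{NP}}
\newcommand{\coNP}{\textup{coNP}}
\newcommand{\PSPACE}{\textup{PSPACE}}
\newcommand{\EXP}{\textup{EXPTIME}}
\newcommand{\NEXP}{\textup{NEXPTIME}}

\begin{document}

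\title{Equivariant Unification is NEXPTIME-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Equivariant unification is the problem of solving equations between
  terms with binders when permutations of names, as well as terms, may
  be unknown.  It has been known to be \NP-hard since 2004, but
  whether it belongs to \NP\ has remained open.

  In this article we show that it does not: the problem is
  \NEXP-complete, and two constraints of the form ``$t$ equals $u$ up
  to a permutation'' already suffice for hardness.  With one unknown
  permutation the problem is \PSPACE-complete.  If swapping and
  abstraction are both excluded, these two problems become
  \EXP-complete and \coNP-complete respectively.
\end{abstract}

\section{Introduction}

Nominal terms~\cite{pitts03,upg04} are first-order terms extended with
\emph{names}, a binding construct called \emph{abstraction}, and an
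action of permutations of names.  Their unification problem, as
introduced by Urban, Pitts and Gabbay~\cite{upg04}, asks for a
substitution making two terms $\alpha$-equivalent.  All names and
permutations in such a problem are given explicitly, and solvability
can be decided in polynomial time~\cite{calves08,levy10}.

A basic principle of nominal logic is \emph{equivariance}: whatever
holds of some values also holds after their names have been permuted.
Complete proof search therefore has to identify terms that differ by a
permutation which is not known in advance~\cite{cheneyurban08}.
Cheney~\cite{cheney04,cheney05,cheney10} formulated the resulting
constraint problem, \emph{equivariant unification}.  Its language has
variables for names and for permutations, and constraints $t\sim u$
stating that some permutation sends $t$ to $u$.  He proved the problem
\NP-hard and gave an exponential algorithm for it.

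However, the two bounds do not match.  The problem is \NP-complete
when all its terms denote names.  For arbitrary terms, membership in
\NP\ was left open (see~\cite[Section~2.3]{lakin11}), and we know of no
lower bound beyond \NP-hardness.  One might expect the gap to be a
matter of representation, since the naive algorithms for first-order
and nominal unification are exponential too, and become polynomial
once subterms are shared.

In this article we prove that the gap is real.  Equivariant
unification is \NEXP-complete, so it is not in \NP, with no unproved
assumption.  We also determine how the complexity depends on the number
of unknown permutations and on the presence of swapping and
abstraction.  The main idea is that a swapping of two names, unlike an
unknown permutation, is known to fix every other name.  By multiplying
exponentially many conjugates of one swapping, a short problem can
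describe a permutation that fixes everything outside a prescribed set
of exponential size.  Any name that this permutation moves must lie in
the set, and this lets us force exponentially many independent choices.

\section{Background}

\subsection{Equivariant unification}

We follow Cheney's language~\cite{cheney10}, but omit sorts until
Section~\ref{sec:sorts}.  Fix a countably infinite set of names
$\Aa,\Ab,\ldots$ and a set of function symbols $f$ that includes a
constant $\unit$ and a pairing symbol $[t,u]$.  Longer tuples
abbreviate nested pairs.  There are term variables $X,Y,Z$, name
variables $A,B$ and permutation variables $P,Q$.  Name expressions,
permutation expressions, terms and constraints are given by
\[
\begin{array}{rcl}
  \alpha,\beta &::=& \Aa \mid A \mid \Pi\cdot\alpha\\
  \Pi &::=& \id \mid P \mid (\alpha~\beta) \mid \Pi\,\Pi' \mid \Pi^{-1}\\
  t,u &::=& \alpha \mid X \mid f(t_1,\ldots,t_k) \mid \abs{\alpha}t
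            \mid \Pi\cdot t\\
  \varphi &::=& t\eq u \mid \alpha\fresh t \mid t\sim u
\end{array}
\]
We call $(\alpha~\beta)$ a \emph{swapping} and $\abs{\alpha}t$ an
\emph{abstraction}.  A \emph{problem} is a finite set of constraints.

A \emph{ground term} is built from names, function symbols and
abstractions $\abs{\Aa}t$, in which $\Aa$ is bound.  A \emph{value} is
a ground term up to renaming of bound names, and its \emph{support}
$\supp(v)$ is its set of free names.  We write $\Aa\fresh v$ for
$\Aa\notin\supp(v)$.  Permutations always move only finitely many
names, and are composed from right to left.  A permutation acts on a
ground term by renaming all of its names, and this induces an action on
values.  We use two standard facts~\cite{pitts03,upg04}.  First,
permutations that agree on $\supp(v)$ have the same effect on $v$.
Second,
\begin{equation}\label{eq:abs}
  \abs{\Aa}v=\abs{\Ab}v'
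  \quad\text{if and only if}\quad
  v=(\Aa~\Ab)\cdot v' \ \text{ and }\ \Aa\fresh\abs{\Ab}v'.
\end{equation}

A \emph{valuation} $\theta$ assigns values, names and permutations to
the three kinds of variables, and extends to all expressions in the
evident way.  It satisfies $t\eq u$ if $\theta(t)=\theta(u)$, satisfies
$\alpha\fresh t$ if $\theta(\alpha)\fresh\theta(t)$, and satisfies
$t\sim u$ if $\pi\cdot\theta(t)=\theta(u)$ for some permutation $\pi$.
A \emph{solution} satisfies every constraint of the problem.
\emph{Equivariant unification} is the question whether a given problem
has a solution.

\begin{definition}
  The \emph{degree} of a problem is the number of its distinct
  permutation variables plus the number of its $\sim$-constraints.  A
  problem is \emph{plain} if it contains no swapping and no
  abstraction.
\end{definition}

Since $t\sim u$ can be replaced by $P\cdot t\eq u$ for a new variable
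$P$, the degree simply counts the unknown permutations.

\subsection{Complexity}

Cheney~\cite{cheney04,cheney10} showed that \NP-hardness arises already
in degree $0$, from name variables occurring in swappings.  His
algorithm reduces a problem to constraints between name expressions,
which can be solved in nondeterministic polynomial time.  The
conference version~\cite{cheney05} announces an \NP\ decision
procedure, but the reduction to names can be exponential, and the
journal version~\cite{cheney10} claims only an exponential algorithm
for the full problem.  Aoto and Kikuchi~\cite{aoto16} later gave a
rule-based procedure for the instances that arise in nominal rewriting.

Membership in \NP\ has been established for several related problems.
Schmidt-Schau{\ss}, Sabel and Kutz~\cite{ssk19} proved it for nominal
unification with name variables.  Schmidt-Schau{\ss} et
al.~\cite{sklvk22} extended this to terms with recursive bindings,
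representing long products of swappings by grammars.  Neither language
has unknown permutations.  Lakin~\cite{lakin11} studied constraints
without permutations altogether, and reduced the name fragment of
equivariant unification to them.

The following example shows what an unknown permutation adds.  If $\pi$
witnesses $[X,Z]\sim[Z,Y]$, then $Y=\pi^2\cdot X$.  Replacing $X$ by
$[X',Z']$ and $Y$ by $[Z',Y']$ gives
\[
  [[X',Z'],Z]\sim[Z,[Z',Y']],
\]
which forces $Y'=\pi^4\cdot X'$.  Each repetition adds a constant
number of symbols and doubles the exponent.  Thus a short constraint can
describe the action of $\pi$ on exponentially many names.

\begin{figure}[tb]
\[
\begin{array}{l|cc}
   & \text{plain problems} & \text{all problems}\\ \hline
  \text{degree at most }1 & \coNP & \PSPACE\\
  \text{degree at most }k,\text{ for fixed }k\ge 2 & \EXP & \NEXP\\
  \text{unbounded degree} & \EXP & \NEXP
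\end{array}
\]
\hrule
\caption{Complexity of equivariant unification}\label{fig:main}
\end{figure}

\begin{theorem}\label{thm:main}
  Each of the restrictions of equivariant unification in
  Figure~\ref{fig:main} is complete, under polynomial-time many-one
  reductions, for the class shown.
\end{theorem}

Section~\ref{sec:lower} proves the lower bounds and
Section~\ref{sec:upper} the upper bounds.
Section~\ref{sec:applications} draws some consequences, identifies a
fragment that stays in \NP, and treats sorted signatures.
Section~\ref{sec:concl} concludes.  Apart from textbook complexity
theory~\cite{arora09}, the proof of Theorem~\ref{thm:main} relies on
one outside result, a theorem of Bartholdi, Figelius, Lohrey and
Wei{\ss}~\cite{bflw22} that is used only for \PSPACE-hardness.

\section{Lower Bounds}\label{sec:lower}

\subsection{Permutation programs}

It is convenient to write the reductions in a more succinct language.
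A \emph{program} is a list of definitions of symbols $W_1,\ldots,W_s$,
each having one of the forms
\[
  W_i:=P,\qquad W_i:=(\Aa~\Ab),\qquad W_i:=W_jW_k,\qquad W_i:=W_j^{-1}
  \qquad(j,k<i),
\]
where $\Aa,\Ab$ are distinct names.  We assume that no permutation
variable or swapping is listed twice.  A valuation gives each $W_i$ a
permutation as its value.

A \emph{programmed problem} consists of a program, a set of equations
between terms of the grammar
\[
  t::=\Aa\mid X\mid[t,t']\mid W_i\cdot t,
\]
and a set of freshness constraints $\Aa\fresh X$.  In writing such
problems we use products and inverses of program symbols freely, and
also powers with exponents in binary.  All of these can be defined with
polynomially many additional lines.

\begin{lemma}[Compilation]\label{lem:compile}
  From a programmed problem with $k\ge1$ permutation variables one can
  compute in polynomial time an equisatisfiable problem consisting of
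  $k$ constraints $t\sim u$ and the original freshness constraints.  It
  has no name variables or permutation variables.  It contains no
  abstraction, and each swapping of the program occurs in it at most
  once.  Alternatively, we may arrange that it contains no swapping,
  and at most four abstractions for each swapping of the program.
\end{lemma}
\begin{proof}
  By naming subterms with new variables, we may assume that program
  symbols occur only in \emph{requests} $u\eq W_i\cdot t$, where $t$
  and $u$ contain no program symbols.  Several requests for the same
  $W_i$ are equivalent to one, obtained by forming tuples on both
  sides.

  We process the symbols in the order $W_s,\ldots,W_1$.  At stage $i$,
  combine the requests for $W_i$ into a single request
  $u\eq W_i\cdot t$, using $X\eq W_i\cdot X'$ with new variables if
  there is none.  If $W_i:=W_jW_l$, replace this request by
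  \[
    Z\eq W_l\cdot t,\qquad u\eq W_j\cdot Z
  \]
  for a new variable $Z$.  If $W_i:=W_j^{-1}$, replace it by
  $t\eq W_j\cdot u$.  These steps preserve satisfiability and never
  copy $t$ or $u$, so the size stays polynomial.

  We are left with one request for each permutation variable and each
  swapping.  A request $u\eq P\cdot t$ contains the only occurrence of
  $P$, and can be replaced by $t\sim u$.  A request
  $u\eq(\Aa~\Ab)\cdot t$ is an ordinary equation.  To avoid the
  swapping, we can replace it by
  \[
    \abs{\Aa}\abs{\Ab}t\eq\abs{\Ab}\abs{\Aa}u
  \]
  (compare~\cite{lakin11}).  Indeed, neither $\Aa$ nor $\Ab$ is free in
  $\abs{\Aa}\abs{\Ab}v$, so this value equals its image
  $\abs{\Ab}\abs{\Aa}((\Aa~\Ab)\cdot v)$ under the swapping; and
  $v'\mapsto\abs{\Ab}\abs{\Aa}v'$ is injective by~(\ref{eq:abs}).

  Finally, combine all remaining equations into one equation $t\eq u$.
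  Choose one of the constraints $t_1\sim u_1$, and replace it and the
  equation by $[t_1,X,X]\sim[u_1,t,u]$ for a new variable $X$.  This
  holds for some value of $X$ exactly when both $t_1\sim u_1$ and
  $t\eq u$ hold.
\end{proof}

The next lemma uses conjugates of one permutation by powers of another,
as in the classical embeddings of groups into two-generator
groups~\cite{hnn49}.

\begin{lemma}[Two Variables Suffice]\label{lem:two}
  Every programmed problem can be transformed in polynomial time into
  an equisatisfiable one with two permutation variables and the same
  swappings and freshness constraints.
\end{lemma}
\begin{proof}
  Let the variables be $P_0,\ldots,P_{k-1}$, and replace $P_i$ by
  $Q^{-i}PQ^i$.  A solution of the new problem clearly yields one of
  the old problem.

  Conversely, let $\theta$ solve the old problem.  Choose a finite set
  $\Omega_0$ containing the names in the problem, the supports of the
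  values of its term variables, and all names moved by some
  $\theta(P_i)$.  Take further sets $\Omega_1,\ldots,\Omega_{k-1}$ of
  the same size, with all $k$ sets pairwise disjoint, and a permutation
  $q$ that maps each $\Omega_i$ onto $\Omega_{(i+1)\bmod k}$.  Let $p$
  act on $\Omega_i$ as $q^i\theta(P_i)q^{-i}$ and fix all other names.
  Then $q^{-i}pq^i$ agrees with $\theta(P_i)$ on $\Omega_0$.  Since the
  $\theta(P_i)$ and the swappings preserve $\Omega_0$, every program
  symbol has the same action on $\Omega_0$ as before.  Hence every term
  keeps its value when we put $P=p$ and $Q=q$.
\end{proof}

A \emph{vector} is a value built from names by pairing, and the names
in it are its \emph{leaves}.  Permutations act on vectors leaf by leaf.
An equation between two vectors of the same shape therefore expresses
one equation between names for each leaf.

\subsection{One permutation}

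\begin{proposition}\label{prop:conp-hard}
  Equivariant unification is \coNP-hard for plain problems consisting
  of one $\sim$-constraint and one freshness constraint.
\end{proposition}
\begin{proof}
  Let $k_1,\ldots,k_r$ and $h$ be positive integers in binary, and
  consider the programmed problem
  \[
    X_0\eq\Ab,\quad
    X_i\eq[X_{i-1},P^{k_i}\cdot X_{i-1}]\ \ (1\le i\le r),\quad
    \Aa\eq P^h\cdot\Ab,\quad \Aa\fresh X_r .
  \]
  The leaves of $X_r$ are the names $P^j(\Ab)$ for which $j$ is a
  subset sum of the $k_i$.  If $h$ is a subset sum, there is no
  solution.  Otherwise we obtain one by taking $P$ to be a cycle of
  length greater than $h+\sum_ik_i$, with $\Ab$ in position $0$ and
  $\Aa$ in position $h$.  Now apply Lemma~\ref{lem:compile}.
\end{proof}

Together with swappings, one permutation can simulate a wreath product.
We regard $S_5\wr\mathbb{Z}$ as the group of bijections of
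$\{1,\ldots,5\}\times\mathbb{Z}$ generated by the shift
$\tau:(i,j)\mapsto(i,j+1)$ and the transpositions $\sigma_i$ that
exchange $(i,0)$ and $(i+1,0)$, for $1\le i\le4$.  A
\emph{straight-line program} over these generators is a list of
definitions, each a generator, an inverse of a generator, or a product
of two earlier entries.  Its value is that of its last entry.

\begin{theorem}[Bartholdi, Figelius, Lohrey and Wei{\ss}~\cite{bflw22}]
\label{thm:bflw}
  For every finite non-solvable group $G$, and in particular for
  $G=S_5$, it is \PSPACE-complete to decide whether a given
  straight-line program over a fixed finite generating set of
  $G\wr\mathbb{Z}$ evaluates to the identity.
\end{theorem}

\begin{proposition}\label{prop:pspace-hard}
  Equivariant unification is \PSPACE-hard for problems consisting of a
  single constraint $t\sim u$, without name variables or permutation
  variables.  This holds both for problems without abstraction and for
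  problems without swapping.
\end{proposition}
\begin{proof}
  Take a straight-line program with $s$ entries and value $g$.  It
  describes a word of length at most $\ell=2^s$.  On points $(i,j)$
  with $|j|>\ell$, this word acts as a fixed power of $\tau$.  Hence
  $g=1$ if and only if $g$ fixes all $(i,j)$ with $-2\ell\le j<2\ell$.

  Choose distinct names $\Aa_1,\ldots,\Aa_5$.  Let $W$ be the program
  symbol obtained by replacing $\tau$ with $P$ and $\sigma_i$ with
  $(\Aa_i~\Aa_{i+1})$.  The equations
  \[
    Y_0\eq[\Aa_1,\ldots,\Aa_5],\qquad
    Y_{r+1}\eq[Y_r,P^{2^r}\cdot Y_r]\quad(0\le r<s+3)
  \]
  make $Y_r$ a vector with leaves $P^j(\Aa_i)$ for $0\le j<2^r$.  Add
  \begin{align}
    (\Aa_i~\Aa_{i+1})\,P\cdot Y_{s+3}&\eq P\cdot Y_{s+3}
      \qquad(1\le i\le4),\label{eq:free}\\
    W\,P^{-2\ell}\cdot Y_{s+2}&\eq P^{-2\ell}\cdot Y_{s+2}.
      \label{eq:test}
  \end{align}
  Equations~(\ref{eq:free}) say that $P^j(\Aa_i)\ne\Aa_k$ for all $i,k$
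  and $1\le j\le8\ell$.  They can be satisfied, by five disjoint cycles
  of length $8\ell+1$.

  Whenever they hold, the map $e(i,j)=P^j(\Aa_i)$ is injective on the
  points with $|j|\le4\ell$.  On these points it therefore translates
  $\tau$ into $P$ and $\sigma_i$ into $(\Aa_i~\Aa_{i+1})$.  A point
  with $|j|\le2\ell$ stays in this range while the word is applied
  letter by letter, so $W(e(i,j))=e(g(i,j))$.  Consequently
  (\ref{eq:test}) holds exactly when $g=1$.  The result follows from
  Theorem~\ref{thm:bflw} and Lemma~\ref{lem:compile}.
\end{proof}

\subsection{Cube systems}

For two permutations we reduce from a succinct form of propositional
satisfiability.  A \emph{subcube} of $\{0,1\}^m$ is a set obtained by
fixing some coordinates, and is written as a word in $\{0,1,*\}^m$.  We
write $\oplus$ for coordinatewise addition modulo $2$.

\begin{definition}
  Let $m\ge1$, and let $\Sigma$ be a finite set of letters containing
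  $\bot$.  An \emph{assignment} gives a truth value $x_\sigma(v)$ to
  each $\sigma\in\Sigma$ and $v\in\{0,1\}^m$, with $x_\bot(v)$ always
  false.  A \emph{cube system} is a finite set of conditions of the
  following two kinds, where $C$ is a subcube.
  \begin{itemize}
  \item A \emph{rule}, with $r\ge0$ and $d_0,\ldots,d_r\in\{0,1\}^m$:
    for all $v\in C$,
    \[
      x_{\sigma_1}(v\oplus d_1)\wedge\cdots\wedge
      x_{\sigma_r}(v\oplus d_r)\ \Rightarrow\ x_{\sigma_0}(v\oplus d_0).
    \]
  \item A \emph{choice}: for all $v\in C$, exactly one of $x_\sigma(v)$
    and $x_{\sigma'}(v)$ is true.
  \end{itemize}
\end{definition}

\begin{lemma}\label{lem:cube}
  Satisfiability of cube systems is \NEXP-hard.  For systems without
  choices it is \EXP-hard.
\end{lemma}
\begin{proof}
  We use the usual computation table.  For a language in \NEXP, there
  is a deterministic one-tape machine $M$ such that $w$ is in the
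  language if and only if $M$ does not reject $(w,y)$ for some bit
  string $y$ of a prescribed exponential length.  We may assume that
  $M$ starts on a marker to the left of its input, never moves further
  left, and always halts in time exponential in a polynomial of $|w|$.
  For a language in \EXP\ we take $y$ empty.

  Choose $n$, polynomial in $|w|$, so that every such computation fits
  in a $2^n\times2^n$ table whose first and last columns stay blank.
  Halting configurations are repeated.  An entry is a tape symbol,
  possibly marked with a state, and the entry at $(t+1,j+1)$ is a fixed
  function $\delta$ of those at $(t,j)$, $(t,j+1)$ and $(t,j+2)$.  Let
  $\Sigma$ consist of $\bot$ and the possible entries.  Put $m=2n$, and
  identify $(t,j)$ with its binary representation.

  Rules without premises prescribe the two border columns and the part
  of row $0$ outside $y$.  Choices between the letters $0$ and $1$
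  cover the cells of $y$.  Polynomially many conditions suffice, since
  an interval of $n$-bit numbers is a union of at most $2n$ subcubes.
  For every entry $\sigma$ marked with the rejecting state, add
  $x_\sigma(v)\Rightarrow x_\bot(v)$ on the whole cube.  Finally, for
  $t\le2^n-2$ and $j\le2^n-3$ we require
  \[
    x_{\sigma_1}(t,j)\wedge x_{\sigma_2}(t,j+1)\wedge x_{\sigma_3}(t,j+2)
    \Rightarrow x_{\delta(\sigma_1,\sigma_2,\sigma_3)}(t+1,j+1).
  \]
  To express this by rules, fix the number of trailing ones of $t$, the
  last bit of $j$, and the number of trailing ones of
  $\lfloor j/2\rfloor$.  This partitions the range into $O(n^2)$
  subcubes, on each of which $t\oplus(t+1)$, $j\oplus(j+1)$ and
  $j\oplus(j+2)$ are constant.

  The table of a non-rejecting computation gives a satisfying
  assignment.  Conversely, a satisfying assignment determines a string
  $y$ through the choices.  By induction on $t$, it makes
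  $x_\sigma(t,j)$ true whenever $\sigma$ is the entry at $(t,j)$ in the
  table for $(w,y)$.  So no entry of that table is rejecting.
\end{proof}

\subsection{Two permutations}\label{sec:two}

We now translate a cube system $\mathcal{S}$ into a programmed problem
$E(\mathcal{S})$.  By Lemma~\ref{lem:two} we may use as many
permutation variables as we like.  Only two names, $\Aa$ and $\Ab$,
will occur.

\paragraph{Addresses.}
Take permutation variables $U_1,\ldots,U_m$.  For $v\in\{0,1\}^m$ put
\[
  U^v=U_m^{v_m}\cdots U_1^{v_1},\qquad
  z(v)=U^v(\Aa),\qquad z'(v)=U^v(\Ab).
\]
Under every valuation $z(v)\ne z'(v)$, because $\Aa\ne\Ab$.

For a subcube $C$, define a vector $Z_C$ by a chain of equations.
Start with $Y_0\eq\Aa$, and equate $Y_i$ with
\[
  Y_{i-1},\qquad U_i\cdot Y_{i-1},\qquad\text{or}\qquad
  [Y_{i-1},U_i\cdot Y_{i-1}]
\]
according as the $i$-th symbol of $C$ is $0$, $1$ or $*$.  Then
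$Z_C=Y_m$ has one leaf $z(v)$ for each $v\in C$.  Starting with $\Ab$
instead gives a vector $Z'_C$ of the same shape, with $z'(v)$ in place
of $z(v)$.  We include these definitions, using new variables each
time, for all subcubes mentioned below.  For the whole cube we write
just $Z$ and $Z'$.  For all $i,j$ we impose
\begin{equation}\label{eq:comm}
  U_iU_i\cdot Z\eq Z,\qquad U_iU_j\cdot Z\eq U_jU_i\cdot Z.
\end{equation}

\paragraph{Rules.}
Take a permutation variable $T_\sigma$ for each letter.  The statement
$x_\sigma(v)$ will be represented by ``$T_\sigma$ fixes $z(v)$''.  We
impose
\begin{equation}\label{eq:bot}
  T_\bot\cdot[Z,Z']\eq[Z',Z].
\end{equation}
For each rule, put $L_i=(U^{d_i})^{-1}\,T_{\sigma_i}\,U^{d_i}$, take new
permutation variables $K_0,\ldots,K_r$, and impose
\begin{align}
  K_i\cdot Z_C&\eq Z_C\qquad(0\le i\le r),\label{eq:K}\\
  K_0L_0\cdot Z_C&\eq(L_1^{-1}K_1L_1)\cdots(L_r^{-1}K_rL_r)\cdot Z_C.
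  \label{eq:rule}
\end{align}

\paragraph{Choices.}
The remaining equations are included only if $\mathcal{S}$ has a
choice.  Define program symbols
\[
  F_0:=(\Aa~\Ab),\qquad F_i:=F_{i-1}\,U_i\,F_{i-1}\,U_i^{-1}
  \quad(1\le i\le m).
\]
This is the only use of a swapping.  For each coordinate $i$, let
$C_i^0$ and $C_i^1$ be the subcubes defined by $v_i=0$ and $v_i=1$.
Take a new permutation variable $R_i$, and impose
\begin{equation}\label{eq:R}
  R_i\cdot[Z_{C_i^0},Z'_{C_i^0},Z_{C_i^1},Z'_{C_i^1}]
  \eq[Z_{C_i^0},Z'_{C_i^0},Z'_{C_i^1},Z_{C_i^1}].
\end{equation}
For each choice between $\sigma$ and $\sigma'$ on a subcube $C$, impose
\begin{align}
  F_mT_\sigma\cdot Z&\eq T_\sigma\cdot Z',\label{eq:moved}\\
  R_iT_\sigma\cdot Z&\eq T_\sigma R_i\cdot Z\qquad(1\le i\le m),
    \label{eq:local}\\
  T_{\sigma'}\cdot Z_C&\eq T_\bot T_\sigma\cdot Z_C.\label{eq:xor}
\end{align}

This completes $E(\mathcal{S})$, which is clearly computable in
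polynomial time.  In the next two lemmas we fix a solution of
$E(\mathcal{S})$ and identify expressions with their values.

\begin{lemma}[Addressing]\label{lem:address}
  For all $v,d\in\{0,1\}^m$ we have $U^d(z(v))=z(v\oplus d)$.
\end{lemma}
\begin{proof}
  It suffices to prove $U_i(z(v))=z(v\oplus e_i)$, where $e_i$ is the
  $i$-th unit vector.  We use induction on the number of coordinates
  $j>i$ with $v_j=1$.  If there are none, the claim is the definition
  of $z$ when $v_i=0$, and follows from the first equation
  of~(\ref{eq:comm}) when $v_i=1$.  Otherwise let $j$ be the largest
  such coordinate, and put $u=v\oplus e_j$.  By the second equation
  of~(\ref{eq:comm}) and the induction hypothesis,
  \[
    U_i(z(v))=U_iU_j(z(u))=U_jU_i(z(u))=U_j(z(u\oplus e_i))
    =z(v\oplus e_i).\qedhere
  \]
\end{proof}

\begin{lemma}[Confinement]\label{lem:confine}
  If $\sigma$ is the first letter of a choice, then
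  $T_\sigma(z(v))\in\{z(v),z'(v)\}$ for every $v\in\{0,1\}^m$.
\end{lemma}
\begin{proof}
  The permutation $F_0$ moves only $\Aa$ and $\Ab$.  A name moved by
  $F_i$ is either moved by $F_{i-1}$ or is the image under $U_i$ of
  such a name.  By induction, $F_m$ moves only names of the form $z(u)$
  or $z'(u)$.

  Put $y=T_\sigma(z(v))$.  By~(\ref{eq:moved}) we have
  $F_m(y)=T_\sigma(z'(v))\ne y$.  Hence $y\in\{z(u),z'(u)\}$ for some
  $u$, and it remains to show that $u=v$.

  By~(\ref{eq:R}), the permutation $R_i$ fixes both $z(u)$ and $z'(u)$
  if $u_i=0$, and moves both if $u_i=1$.  So $R_i$ fixes $y$ exactly
  when $u_i=0$.  On the other hand, (\ref{eq:local}) gives
  $R_i(y)=T_\sigma(R_i(z(v)))$.  So $R_i$ fixes $y$ exactly when it
  fixes $z(v)$, that is, when $v_i=0$.  Thus $u_i=v_i$ for every $i$.
\end{proof}

\begin{lemma}[Correctness]\label{lem:correct}
  $E(\mathcal{S})$ has a solution if and only if $\mathcal{S}$ is
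  satisfiable.
\end{lemma}
\begin{proof}
  Given a solution, declare $x_\sigma(v)$ true when $T_\sigma$ fixes
  $z(v)$.  By~(\ref{eq:bot}), $x_\bot(v)$ is always false.

  Consider a rule and a point $v\in C$.  By Lemma~\ref{lem:address},
  $L_i$ fixes $z(v)$ exactly when $x_{\sigma_i}(v\oplus d_i)$ is true.
  By~(\ref{eq:K}), every $K_i$ fixes $z(v)$.  If all premises are true,
  the product on the right of~(\ref{eq:rule}) therefore fixes $z(v)$.
  Then $K_0L_0$ fixes $z(v)$, so $L_0$ does too, and the conclusion is
  true.

  Consider a choice and a point $v\in C$.  By Lemma~\ref{lem:confine},
  $T_\sigma(z(v))$ is one of the two names $z(v),z'(v)$.
  By~(\ref{eq:bot}) and~(\ref{eq:xor}), $T_{\sigma'}(z(v))$ is the
  other.  So exactly one of $x_\sigma(v),x_{\sigma'}(v)$ is true.

  For the converse, take a satisfying assignment.  Choose distinct
  names indexed by the pairs $(v,c)\in\{0,1\}^m\times\{0,1,2\}$, with
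  $\Aa=(0^m,0)$ and $\Ab=(0^m,1)$.  All our permutations will fix every
  other name.  Let $U_i$ send $(v,c)$ to $(v\oplus e_i,c)$.  Then
  $z(v)=(v,0)$ and $z'(v)=(v,1)$, and (\ref{eq:comm}) holds.  The term
  variables receive the values given by their definitions.

  Each remaining permutation variable will preserve every \emph{fibre}
  $\{v\}\times\{0,1,2\}$, so we specify it by giving an element of
  $S_3$ for each $v$.  Let $T_\sigma$ act on fibre $v$ as the identity
  if $x_\sigma(v)$ is true, and as $(0~1)$ otherwise.  This
  satisfies~(\ref{eq:bot}).

  For a rule, $L_i$ acts on fibre $v$ as $T_{\sigma_i}$ does on fibre
  $v\oplus d_i$.  There are two cases.
  \begin{itemize}
  \item If $v\notin C$, or if the conclusion is true at $v$, let all
    the $K_i$ be the identity on fibre $v$.  For $v\in C$, both sides
    of~(\ref{eq:rule}) then fix $(v,0)$.
  \item Otherwise some premise, say the $i$-th, is false at $v$.  Let
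    $K_0$ and $K_i$ act as $(1~2)$, and the other $K_j$ as the
    identity.  On this fibre the left side of~(\ref{eq:rule}) is
    $(1~2)(0~1)$ and the right side is $(0~1)(1~2)(0~1)$.  Both send
    $0$ to $2$.
  \end{itemize}
  In both cases all the $K_j$ fix $(v,0)$, so (\ref{eq:K}) holds as
  well.

  Finally, let $R_i$ act on fibre $v$ as $(0~1)$ if $v_i=1$, and as the
  identity otherwise.  This satisfies~(\ref{eq:R}).  By induction,
  $F_i$ acts as $(0~1)$ on the fibres with $v_{i+1}=\cdots=v_m=0$ and
  trivially on the others, so $F_m$ acts as $(0~1)$ on every fibre.
  Thus $F_m$, the $R_i$ and the $T_\sigma$ all commute, which
  gives~(\ref{eq:moved}) and~(\ref{eq:local}).  Equation~(\ref{eq:xor})
  holds because, for $v\in C$, exactly one of $T_\sigma,T_{\sigma'}$
  acts as $(0~1)$ on fibre $v$.
\end{proof}

\begin{theorem}\label{thm:hard}
  Consider problems that consist of two constraints $t_1\sim u_1$ and
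  $t_2\sim u_2$, mention only two names, and have no name variables or
  permutation variables.  Equivariant unification is
  \begin{enumerate}
  \item \EXP-hard for plain problems of this form;
  \item \NEXP-hard for those with one occurrence of a swapping and no
    abstraction;
  \item \NEXP-hard for those with four occurrences of abstraction and
    no swapping.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Combine Lemmas~\ref{lem:cube} and~\ref{lem:correct}, and then apply
  Lemmas~\ref{lem:two} and~\ref{lem:compile}.  The program of
  $E(\mathcal{S})$ has one swapping if $\mathcal{S}$ has a choice, and
  none otherwise.
\end{proof}

\section{Upper Bounds}\label{sec:upper}

\subsection{Eliminating term variables}

We first replace each constraint $t\sim u$ by $P\cdot t\eq u$ with a
new variable $P$.  We then push inverses inward, apply products one
factor at a time, and name all subexpressions by new variables.  This
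gives an equisatisfiable \emph{flat} problem, of polynomial size $n$,
whose constraints have the forms
\begin{gather*}
  X\eq A,\qquad X\eq f(X_1,\ldots,X_k),\qquad X\eq\abs{A}Y,\\
  X\eq g\cdot Y,\qquad A\eq\Aa,\qquad A\fresh X,
\end{gather*}
where $g$ is $\id$, a permutation variable, or a swapping $(A~B)$.
(An equation $X\eq P^{-1}\cdot Y$ is written as $Y\eq P\cdot X$.)  The
degree is unchanged, and plain problems stay plain.  We call the
constraints in the first line \emph{structural}; their \emph{heads} are
``name'', $f$ and ``abstraction'' respectively.

Next we run first-order unification on the structural constraints,
recording the permutations by which identified variables differ.  As in
the polynomial algorithms for nominal
unification~\cite{calves08,levy10,sklvk22}, these permutations must be
stored with sharing.  A \emph{circuit} is a list of nodes, each
referring only to earlier nodes.  A \emph{name node} has the form $A$
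or $w(\alpha)$, and a \emph{permutation node} has the form $\id$, $P$,
$w^{-1}$, $ww'$ or $(\alpha~\beta)$.  Here $\alpha,\beta$ are name
nodes and $w,w'$ are permutation nodes.  A valuation of the name
variables and permutation variables determines the value of every node.

\begin{lemma}\label{lem:classes}
  Given a flat problem, we can in polynomial time either determine that
  it has no solution, or compute a circuit, a partition of the term
  variables into classes, a representative $R_C$ of each class $C$, and
  a permutation node $w_X$ for each term variable $X$, such that:
  \begin{enumerate}
  \item Every solution $\theta$ satisfies
    $\theta(X)=\theta(w_X)\cdot\theta(R_C)$ for $X\in C$, and
    $w_{R_C}=\id$.
  \item The two term variables of a constraint $X\eq g\cdot Y$ are in
    the same class.
  \item Structural constraints whose left sides lie in the same class
    $C$ have the same head, and their corresponding term arguments lie
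    in the same classes, called the \emph{children} of $C$.  If there
    is such a constraint, then $R_C$ is the left side of one.
  \item The child relation is acyclic.
  \end{enumerate}
  If the problem is plain, the circuit has no swapping nodes.
\end{lemma}
\begin{proof}
  Call $(X,w,Y)$ a \emph{link} if every solution satisfies
  $\theta(X)=\theta(w)\cdot\theta(Y)$.  We maintain an equivalence
  relation $\equiv$ on term variables, initially equality, and a link
  $(X,w_{XY},Y)$ for each pair $X\equiv Y$, with $w_{XX}=\id$.  Further
  links arise in three ways.
  \begin{itemize}
  \item A constraint $X\eq g\cdot Y$ gives $(X,g,Y)$.
  \item If $X\equiv Y$, then constraints $X\eq f(X_1,\ldots,X_k)$ and
    $Y\eq f(Y_1,\ldots,Y_k)$ give $(X_i,w_{XY},Y_i)$ for each $i$.
  \item If $X\equiv Y$, then constraints $X\eq\abs{A}X'$ and
    $Y\eq\abs{B}Y'$ give $(X',\,(A~\,w_{XY}(B))\,w_{XY},\,Y')$,
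    by~(\ref{eq:abs}).
  \end{itemize}
  As long as one of these is a link $(X,w,Y)$ with $X\not\equiv Y$,
  merge the two classes.  For $X'$ in the old class of $X$ and $Y'$ in
  that of $Y$, put $w_{X'Y'}=w_{X'X}\,w\,w_{YY'}$, and let $w_{Y'X'}$
  be its inverse.  There are fewer than $n$ merges, and each adds
  $O(n^2)$ nodes.

  In a solution, equivalent variables have values with the same head
  and the same height.  So there is no solution if some class has two
  different heads or if the child relation has a cycle.  Otherwise
  choose representatives as in~(3) and put $w_X=w_{XR_C}$.
\end{proof}

A class without structural constraints is called \emph{open}.  For
every other class $C$, fix a structural constraint with left side
$R_C$.  Let $\eta$ be a valuation of the name variables and permutation
variables.  By recursion on the child relation, define ground terms
$t_\eta(X)=\eta(w_X)\cdot t_\eta(R_C)$ for $X\in C$, where
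\[
  t_\eta(R_C)=\begin{cases}
    \unit & \text{if $C$ is open},\\
    \eta(A) & \text{for the constraint } R_C\eq A,\\
    f(t_\eta(X_1),\ldots,t_\eta(X_k))
      & \text{for the constraint } R_C\eq f(X_1,\ldots,X_k),\\
    \abs{\eta(A)}\,t_\eta(Y) & \text{for the constraint } R_C\eq\abs{A}Y.
  \end{cases}
\]
These terms have height at most $n$ and size $2^{n^{O(1)}}$.  Apart
from the names in it, $t_\eta(X)$ depends only on the class of $X$; we
call this common tree the \emph{shape} of the class.  We say that
$\eta$ is \emph{good} if it becomes a solution when each $X$ is given
the value of $t_\eta(X)$.

\begin{lemma}[Pruning]\label{lem:prune}
  The restriction $\eta$ of any solution $\theta$ to the name variables
  and permutation variables is good.
\end{lemma}
\begin{proof}
  For each class $C$ we define a partial function $\cut_C$ on values.
  If $C$ is open, it is constantly $\unit$.  Otherwise it is defined
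  only on values with the head of $C$, by the applicable one of
  \begin{align*}
    \cut_C(\Aa)&=\Aa,\\
    \cut_C(f(v_1,\ldots,v_k))&=f(\cut_{C_1}(v_1),\ldots,\cut_{C_k}(v_k)),\\
    \cut_C(\abs{\Aa}v)&=\abs{\Aa}\cut_{C_1}(v),
  \end{align*}
  where the $C_i$ are the children of $C$.  By induction on the child
  relation, $\cut_C$ is well defined, commutes with permutations, and
  does not enlarge supports.  (In the abstraction case, the last two
  properties of $\cut_{C_1}$ and~(\ref{eq:abs}) show that the choice of
  bound name does not matter.)

  A second induction, using Lemma~\ref{lem:classes}(1), shows that for
  $X\in C$ the value $\cut_C(\theta(X))$ is defined and is the value of
  $t_\eta(X)$.  These values satisfy the structural constraints by
  Lemma~\ref{lem:classes}(3).  They satisfy the constraints
  $X\eq g\cdot Y$ by Lemma~\ref{lem:classes}(2), since $\cut_C$
  commutes with permutations.  They satisfy the freshness constraints
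  since supports have not grown.
\end{proof}

\subsection{Unbounded degree}

\begin{proposition}\label{prop:nexp}
  Equivariant unification is in \NEXP.
\end{proposition}
\begin{proof}
  By Lemma~\ref{lem:prune}, a solvable flat problem has a solution in
  which the term variables are given by ground terms of exponential
  size.  Let $S$ consist of the names in these terms, the values of the
  name variables, and the names in the problem.  Keeping the other
  variables fixed, replace the value $p$ of each permutation variable
  by a permutation of $S\cup p(S)$ that agrees with $p$ on $S$.  The
  result is still a solution, and it involves only exponentially many
  names.  Up to renaming the names that do not occur in the problem, we
  can guess it and check it in exponential time.
\end{proof}

For plain problems no guessing is needed.  The argument is congruence
closure for injective functions, also familiar as Stallings
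folding~\cite{stallings83}.

\begin{proposition}\label{prop:exp}
  Equivariant unification for plain problems is in \EXP.
\end{proposition}
\begin{proof}
  By Lemma~\ref{lem:prune} we may require each term variable to have
  the shape of its class.  Introduce an unknown name for each pair of a
  term variable and a name leaf of its shape.  Treat the name variables
  and the names in the problem as further unknowns.  Read leaf by leaf,
  the flat problem becomes an exponentially large system of conditions
  $\xi=\zeta$, $\xi=P(\zeta)$ and $\xi\ne\zeta$.  The disequations come
  from the freshness constraints and from pairs of distinct names.

  Compute the least equivalence relation $\simeq$ that contains the
  conditions $\xi=\zeta$ and has the following property: for any two
  conditions $\xi=P(\zeta)$ and $\xi'=P(\zeta')$ with the same $P$, we
  have $\xi\simeq\xi'$ if and only if $\zeta\simeq\zeta'$.  This takes
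  time polynomial in the size of the system.  Every solution identifies
  equivalent unknowns, so there is none if the two sides of some
  disequation are equivalent.  Otherwise give distinct equivalence
  classes distinct names, with each name of the problem standing for
  itself.  The conditions on each $P$ then describe a finite partial
  injection, which extends to a permutation.
\end{proof}

\subsection{Degree one}

With one unknown permutation, a solution may still involve
exponentially many names.  However, they lie on polynomially many
cycles, so the permutation has a short description.

\begin{proposition}\label{prop:pspace}
  Equivariant unification for problems of degree at most $1$ is in
  \PSPACE.
\end{proposition}
\begin{proof}
  Let $\eta$ be good and put $p=\eta(P)$, where $P$ is the only
  permutation variable (add an unused one if necessary).  Let $N$
  consist of the names in the problem and the values of the name
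  variables, so that $|N|\le n$.  Put
  \[
    B_r=\{p^j(\Ac)\mid\Ac\in N,\ |j|\le r\}.
  \]
  Number the nodes of the circuit $1,\ldots,s$.  By induction on $i$:
  \begin{itemize}
  \item If node $i$ is a name node, its value lies in $B_{2^i}$, and
    computing it uses $p^{\pm1}$ only on $B_{2^i}$.
  \item If node $i$ is a permutation node, its value and the inverse of
    its value map $B_r$ into $B_{r+2^i}$, and computing these images
    uses $p^{\pm1}$ only on $B_{r+2^i}$.
  \end{itemize}
  For products and applications the bounds of two earlier nodes are
  added.  A swapping returns either its argument or the value of an
  earlier name node.  The other cases are immediate.

  Each name in $t_\eta(X)$ is obtained from an element of $N$ by
  applying at most $n$ nodes.  Hence the terms $t_\eta(X)$, and the
  truth of all constraints on them, depend on $p$ only through the
  values of $p^{\pm1}$ on $B_L$, where $L=n2^s$.  Delete from the
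  cycles of $p$ all names outside $B_{L+1}$, making those names fixed
  points.  This does not change $p^{\pm1}$ on $B_L$, so the valuation
  remains good.  Now $B_{L+1}$ is the union of at most $n$ cycles, of
  total length at most $n(2L+3)$.

  We may therefore represent names by pairs $(i,j)$, with $i\le n$ and
  $0\le j<m_i$, on which $P$ acts by $(i,j)\mapsto(i,(j+1)\bmod m_i)$.
  The algorithm guesses the lengths $m_i$ in binary, distinct pairs for
  the names in the problem, and a pair for each name variable.

  It remains to check goodness in polynomial space.  A node, or its
  inverse, can be applied to a name by a recursion of depth at most $s$
  that stores a constant number of names at each level.  So we can
  compute the symbol and the name at any given position of $t_\eta(X)$
  or $g\cdot t_\eta(X)$, and positions have polynomial length.  Two
  ground terms of the same shape have the same value exactly when, at
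  every name leaf, either both occurrences are free and equal, or both
  are bound by abstractions at the same position.  This condition, and
  freshness, can be checked by running through all positions.  The
  result follows from Lemma~\ref{lem:prune} and Savitch's theorem.
\end{proof}

\begin{proposition}\label{prop:conp}
  Equivariant unification for plain problems of degree at most $1$ is
  in \coNP.
\end{proposition}
\begin{proof}
  Each $w_X$ is now a power of $P$, whose exponent can be computed in
  binary from the circuit.  A name leaf of $t_\eta(X)$ is therefore
  $P^j(A)$, where $j$ and $A$ can be computed in polynomial time from
  its position.  Goodness of $\eta$ thus amounts to a set $\mathcal{E}$
  of equations $x=P^k(y)$ and a set $\mathcal{D}$ of disequations
  $x\ne P^k(y)$.  Here $x,y$ range over the name variables and the
  names in the problem, and we include $\Aa\ne\Ab$ in $\mathcal{D}$ for
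  distinct names.  Each condition has polynomial size, and can be
  generated from a constraint and a position.

  View $\mathcal{E}$ as a graph and choose a spanning forest.  In each
  component choose a root $\rho$.  The forest determines integers
  $o(x)$ such that its equations are equivalent to $x=P^{o(x)}(\rho)$
  for all $x$ in the component.  For $x,y$ in this component, the
  equation $x=P^k(y)$ then says that $P^e$ fixes $\rho$, where
  $e=o(y)+k-o(x)$ is its \emph{discrepancy}.  Let $d\ge0$ be the
  greatest common divisor of the discrepancies of the equations in the
  component.  Call a disequation \emph{refuted} if its two unknowns lie
  in one component and its discrepancy is a multiple of the
  corresponding $d$.

  If some disequation is refuted, there is no solution.  Otherwise give
  each component its own cycle of length $d$, with $x$ in position
  $o(x)$.  When $d=0$, use instead a length exceeding the absolute
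  values of all discrepancies in $\mathcal{D}$.  This satisfies
  $\mathcal{E}$ and $\mathcal{D}$.  Distinct names of the problem
  receive distinct positions, so they can stand for themselves.

  A refutation has a short certificate: the disequation, the forest,
  and enough further equations to attain $d$.  Polynomially many
  suffice, since an equation that changes a nonzero greatest common
  divisor at least halves it.  Any such certificate proves
  unsolvability and can be checked in polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The lower bounds are Propositions~\ref{prop:conp-hard}
  and~\ref{prop:pspace-hard} and Theorem~\ref{thm:hard}.  The upper
  bounds are Propositions~\ref{prop:nexp}--\ref{prop:conp}.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Limits on algorithms}

\begin{corollary}
  Equivariant unification is not in \NP, and its restriction to plain
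  problems is not in \PTIME.  Both statements hold already for problems
  consisting of two $\sim$-constraints.
\end{corollary}
\begin{proof}
  The time hierarchy theorems give $\NP\ne\NEXP$ and $\PTIME\ne\EXP$.
  Apply Theorem~\ref{thm:hard}.
\end{proof}

In particular, there is no polynomial-time many-one reduction of the
full problem to its name fragment or to propositional satisfiability.
The blow-up in the first phase of Cheney's algorithm thus cannot be
removed by a better representation of terms.  Moreover, no
deterministic algorithm decides the full problem in time
$2^{n^{O(1)}}$ unless $\EXP=\NEXP$.  The exponential bound
of~\cite{cheney10} should be read with this in mind.

\subsection{Constraints without shared variables}

The problems produced by Lemma~\ref{lem:compile} have variables that
occur on both sides of a $\sim$-constraint.  Some such sharing is
necessary.  It is absent when a goal is compared with the head of a
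clause whose variables have been renamed apart, so our lower bounds do
not apply to that operation.

\begin{proposition}
  Consider problems without permutation variables in which, for each
  constraint $t\sim u$, the variables of $t$ occur nowhere outside $t$.
  Equivariant unification for these problems is in \NP.
\end{proposition}
\begin{proof}
  Let $\Aa_1,\ldots,\Aa_k$ be the names in $t$, and obtain $t'$ by
  replacing them with new name variables $A_1,\ldots,A_k$.  Evaluation
  commutes with permutations, so $\pi\cdot\theta(t)$ is the value of
  $t'$ when each $A_i$ is $\pi(\Aa_i)$ and each variable $V$ of $t$ is
  $\pi\cdot\theta(V)$.  Every tuple of $k$ distinct names has the form
  $(\pi(\Aa_1),\ldots,\pi(\Aa_k))$.  Since the variables of $t$ occur
  nowhere else, we may therefore replace $t\sim u$ by $t'\eq u$ and the
  constraints $A_i\fresh A_j$ for $i\ne j$.

  The result has degree $0$, and we finish as for nominal unification
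  with name variables~\cite{ssk19}.  Flatten the problem and guess the
  values of its name variables, which up to renaming lie in a set of
  polynomial size.  What remains is a nominal unification problem,
  decidable in polynomial time~\cite{calves08,levy10}.
\end{proof}

\subsection{Sorted signatures}\label{sec:sorts}

Nominal terms are often given sorts, as they are in~\cite{cheney10}.
The lower bounds need only the signature of the $\lambda$-calculus,
with one sort of names, one sort of terms, and constructors
$\mathit{var}$, $\mathit{app}$ and $\mathit{lam}$.

\begin{corollary}
  The lower bounds of Theorems~\ref{thm:main} and~\ref{thm:hard} hold
  for well-sorted problems over this signature.
\end{corollary}
\begin{proof}
  Throughout Section~\ref{sec:lower}, read a name $\Aa$ used as a term
  as $\mathit{var}(\Aa)$, a pair $[t,u]$ as $\mathit{app}(t,u)$, and an
  abstraction $\abs{\Aa}t$ as $\mathit{lam}(\abs{\Aa}t)$.  Give every
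  term variable the sort of terms.  The problems constructed there are
  then well-sorted, and the proofs apply unchanged.
\end{proof}

\begin{remark}
  The upper bounds use the absence of sorts only when they fill open
  classes with $\unit$.  Over a fixed sorted signature one can use
  instead a ground term of the required sort, whose names are chosen
  fresh for the problem and the solution at hand.  Such a term is fixed
  by all the permutations involved and violates no freshness
  constraint.  Permutations and guessed names must then respect sorts.
\end{remark}

\section{Conclusions}\label{sec:concl}

Unknown permutations are a small addition to the syntax of nominal
unification, but they raise its complexity much further than was
previously known.  In this article we have shown that equivariant
unification is \NEXP-complete, which answers the question of its
membership in \NP\ in the negative.

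The classification separates three sources of difficulty:
\begin{itemize}
\item Shared variables let one permutation act on exponentially many
  names.  With freshness constraints this gives \coNP-hardness, and
  with swappings it gives \PSPACE-hardness.
\item A second permutation makes it possible to store independent
  information at those names, and so to simulate deterministic
  exponential time.
\item A single swapping can confine names to a prescribed set, and so
  supplies exponentially many nondeterministic choices.
\end{itemize}

Two directions seem worth pursuing.  One is to find conditions on the
sharing of variables, weaker than those of
Section~\ref{sec:applications}, that still guarantee membership in \NP.
The other is to allow commutative or associative-commutative function
symbols.  The shape of a solution is then no longer determined by
syntactic unification, so Lemma~\ref{lem:classes} would have to be
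replaced.

\begin{thebibliography}{99}

\bibitem{aoto16}
T.~Aoto and K.~Kikuchi.
\newblock A rule-based procedure for equivariant nominal unification.
\newblock In {\em Workshop on Higher-Order Rewriting (HOR)}, 2016.

\bibitem{arora09}
S.~Arora and B.~Barak.
\newblock {\em Computational Complexity: A Modern Approach}.
\newblock Cambridge University Press, 2009.

\bibitem{bflw22}
L.~Bartholdi, M.~Figelius, M.~Lohrey, and A.~Wei{\ss}.
\newblock Groups with {ALOGTIME}-hard word problems and
  {PSPACE}-complete compressed word problems.
\newblock {\em ACM Transactions on Computation Theory}, 14(3--4), 2022.

\bibitem{calves08}
C.~Calv\`es and M.~Fern\'andez.
\newblock A polynomial nominal unification algorithm.
\newblock {\em Theoretical Computer Science}, 403(2--3):285--306, 2008.

\bibitem{cheney04}
J.~Cheney.
\newblock The complexity of equivariant unification.
\newblock In {\em ICALP 2004}, volume 3142 of {\em LNCS}, pages
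  332--344. Springer, 2004.

\bibitem{cheney05}
J.~Cheney.
\newblock Equivariant unification.
\newblock In {\em RTA 2005}, volume 3467 of {\em LNCS}, pages 74--89.
  Springer, 2005.

\bibitem{cheney10}
J.~Cheney.
\newblock Equivariant unification.
\newblock {\em Journal of Automated Reasoning}, 45(3):267--300, 2010.

\bibitem{cheneyurban08}
J.~Cheney and C.~Urban.
\newblock Nominal logic programming.
\newblock {\em ACM Transactions on Programming Languages and Systems},
  30(5):26, 2008.

\bibitem{hnn49}
G.~Higman, B.~H. Neumann, and H.~Neumann.
\newblock Embedding theorems for groups.
\newblock {\em Journal of the London Mathematical Society},
  24:247--254, 1949.

\bibitem{lakin11}
M.~R. Lakin.
\newblock Constraint solving in non-permutative nominal abstract syntax.
\newblock {\em Logical Methods in Computer Science}, 7(3), 2011.
\newblock arXiv:1106.3445.

\bibitem{levy10}
J.~Levy and M.~Villaret.
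\newblock An efficient nominal unification algorithm.
\newblock In {\em RTA 2010}, pages 209--226, 2010.

\bibitem{pitts03}
A.~M. Pitts.
\newblock Nominal logic, a first order theory of names and binding.
\newblock {\em Information and Computation}, 186(2):165--193, 2003.

\bibitem{sklvk22}
M.~Schmidt-Schau{\ss}, T.~Kutsia, J.~Levy, M.~Villaret, and Y.~Kutz.
\newblock Nominal unification and matching of higher order expressions
  with recursive let.
\newblock {\em Fundamenta Informaticae}, 185(3):247--283, 2022.

\bibitem{ssk19}
M.~Schmidt-Schau{\ss}, D.~Sabel, and Y.~D.~K. Kutz.
\newblock Nominal unification with atom-variables.
\newblock {\em Journal of Symbolic Computation}, 90:42--64, 2019.

\bibitem{stallings83}
J.~R. Stallings.
\newblock Topology of finite graphs.
\newblock {\em Inventiones Mathematicae}, 71:551--565, 1983.

\bibitem{upg04}
C.~Urban, A.~M. Pitts, and M.~J. Gabbay.
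\newblock Nominal unification.
\newblock {\em Theoretical Computer Science}, 323(1--3):473--497, 2004.

\end{thebibliography}

\end{document}
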